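\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\li}{Li}
\DeclareMathOperator{\rk}{rk}

\title{On the level of conical zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that conical zeta values with a totally unimodular matrix are rational linear combinations of multiple zeta values, as conjectured by Dupont. For an arbitrary matrix, roots of unity of order $N^2$ suffice, where $N$ is the least common multiple of the nonzero minors.
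\end{abstract}
\maketitle

\section{Introduction and the main result}
Let $A$ be a matrix of nonnegative integers with $d$ columns and nonzero rows $\ell_1,\dots,\ell_w$, read as linear forms. Rows may be repeated. The \emph{conical zeta value} of $A$ is
\[
\zeta(A)=\sum_{n\in\Z_{>0}^d}\frac{1}{\ell_1(n)\cdots\ell_w(n)},
\]
provided that the series converges. Terasoma \cite{terasoma} proved that $\zeta(A)$ is a linear combination of multiple polylogarithms at roots of unity. His theorem does not say which roots are needed. Two questions remain, and a positive answer to both has been conjectured by C.~Dupont, see \cite{zerbini, cp}.

\begin{question}[unimodular version]
\label{q:uni}
Suppose that $A$ is totally unimodular, i.e., that all its minors are $0$ or $\pm1$. Is $\zeta(A)$ a rational linear combination of multiple zeta values?
\end{question}

\begin{question}[general version]
\label{q:gen}
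Let $N$ be the least common multiple of the nonzero minors of $A$. Is $\zeta(A)$ a linear combination of cyclotomic multiple zeta values of level $N$?
\end{question}

Question \ref{q:uni} has been answered for matrices of special shape, such as those with the consecutive ones property \cite{zerbini} and those coming from rooted forests \cite{cp}. Relations among the numbers $\zeta(A)$ are studied in \cite{gpz}. We prove:

\begin{thm}
\label{thm:main}
If $A$ is totally unimodular, then $\zeta(A)$ is a rational linear combination of $1$ and multiple zeta values of weight at most $w$. For arbitrary $A$, it is a $\Q(\mu_{N^2})$-linear combination of $1$ and cyclotomic multiple zeta values of level $N^2$ and weight at most $w$.
\end{thm}

This settles Question \ref{q:uni}. It covers, for example, every convergent sum whose denominator is a product of powers of the rows of
\[
\begin{pmatrix}
1&1&1&1&1\\ 1&1&1&0&0\\ 1&0&1&1&0\\ 1&0&0&1&1\\ 1&1&0&0&1
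\end{pmatrix}.
\]
This matrix is totally unimodular, but neither it nor its transpose is a network matrix \cite[Section 19.4]{schrijver}. Question \ref{q:gen} is \emph{not} settled in its exact form. We obtain the predicted primes, but the level $N^2$ in place of $N$.

The proof is elementary and constructive. It allows shifted denominators, polynomial numerators and characters (Theorem \ref{thm:general}), and it applies to integrals over polytopes (Theorem \ref{thm:int}). One consequence is the following.

\begin{cor}
\label{cor:rat}
Let $a_1,\dots,a_k\in\Q\setminus(0,1)$ with $a_1\neq0$ and $a_k\neq1$. Then
\[
\int_{0<v_1<\dots<v_k<1}\frac{dv_1}{v_1-a_1}\cdots\frac{dv_k}{v_k-a_k}
\]
is a linear combination, over a cyclotomic field, of cyclotomic multiple zeta values of weight at most $k$. The level can be chosen so that it is divisible only by primes modulo which two distinct points of $\{0,1,\infty,a_1,\dots,a_k\}$ coincide.
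\end{cor}

Thus $\li_k(1/7)$ can be written in terms of roots of unity whose orders involve only the primes $2$, $3$ and $7$. Identities of this kind for particular arguments and small levels are due to Au \cite{au}.

Our method resembles the evaluation of a Kontsevich weight by Felder and Willwacher \cite{fw}. They expand polylogarithms to turn their integral into conical sums. They then damp these sums by a cutoff, apply partial fractions and telescoping, and drop every term whose arithmetic nature is already known. We use a cutoff as they do, and show that similar moves reduce any conical sum, and that the minors control the outcome. Three further ingredients have precedents. Differential equations in one parameter, with boundary values known by induction, are used in \cite{selberg, brown}. Nested series with shifts are reduced in \cite{cfr}. Iterated integrals are replaced by Riemann sums in \cite{msw}.

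\section{Preliminaries and definitions}

\subsection{Matrices and moduli}
From now on $A$ is any integer matrix with $d$ columns. Let $\cA$ be the set consisting of its rows and of the coordinate functions $n_1,\dots,n_d$. A \emph{basis} is a list of $d$ linearly independent forms in $\cA$. We regard it as a square matrix $B$.

A positive integer $N$ is called a \emph{modulus} of $A$ if $NB^{-1}$ has integer entries for every basis $B$. Up to sign, $\det B$ is a minor of $A$, the empty minor being $1$. Hence the least common multiple of the nonzero minors is a modulus. In particular, a totally unimodular matrix has modulus $1$.

Let $\bar A$ be obtained from $A$ by deleting the last column. A modulus of $A$ is also a modulus of $\bar A$. Indeed, a basis $\bar B$ for $\bar A$, completed by the form $n_d$, gives a block triangular basis $B$ for $A$, and $\bar B^{-1}$ is a block of $B^{-1}$.

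We fix a modulus $N$ and an integer $M\geq1$, and put
\[
L=MN^2,\qquad K=\Q(\mu_L).
\]
For Theorem \ref{thm:main} one takes $M=1$.

\subsection{Regions and terms}
A \emph{region} is a set $P\subset\Z^d$ on which every coordinate is bounded below and which is defined by finitely many inequalities $\lambda(n)\geq b$, with $\pm\lambda\in\cA$ and $b\in\Z$. A \emph{term of weight $w$} is a function on $\Z^d$ of the form
\begin{equation}
\label{equ:term}
g(n)=1_P(n)\,\frac{\chi(n)\,p(n)}{(\ell_1(n)+c_1)\cdots(\ell_w(n)+c_w)}.
\end{equation}
Here $P$ is a region, $\chi\colon\Z^d\to\mu_M$ is a character, $p$ is a polynomial with rational coefficients, $\ell_j\in\cA$ and $c_j\in\Z$. The denominator must have no zero on $P$, and $g$ is understood to vanish outside $P$.

Let $\cF_w$ be the $K$-vector space of functions spanned by the terms of weight at most $w$, and let $\cF=\bigcup_w\cF_w$. Each $\cF_w$ is stable under translations. For $g\in\cF_w$ and $m\in\Z$, the \emph{slice}
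\[
g_m(n_1,\dots,n_{d-1})=g(n_1,\dots,n_{d-1},m)
\]
lies in the space $\cF_w$ attached to $\bar A$. It vanishes for all sufficiently negative $m$.

\subsection{Cyclotomic values and hyperlogarithms}
The cyclotomic multiple zeta values of level $L$ are the sums
\[
\sum_{0<m_1<\dots<m_r}\frac{\xi_1^{m_1}\cdots\xi_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}},
\qquad \xi_i\in\mu_L,\quad k_i\geq1,\quad (k_r,\xi_r)\neq(1,1).
\]
The weight of such a sum is $k_1+\dots+k_r$, and the case $r=0$ stands for the number $1$. Let $\cZ_w=\cZ_w(L)$ be the $K$-span of those of weight at most $w$. For $L=1$ these are the ordinary multiple zeta values.

Let $a=(a_1,\dots,a_k)$ be a word in the letters $\{0\}\cup\mu_L$ with $a_1\neq0$, and write $|a|=k$. Define
\[
I_\emptyset=1,\qquad I_{a}(y)=\int_0^y I_{(a_1,\dots,a_{k-1})}(z)\,\frac{dz}{z-a_k}.
\]
This is a power series with coefficients in $K$, convergent for $|y|<1$. We use two standard facts (see e.g.\ \cite{goncharov}). The $I_a$ multiply by the shuffle product. For $a_k\neq1$, the numbers $I_a(1)$ are, up to sign, exactly the cyclotomic values of level $L$ and weight $k$. In particular $\cZ_v\cZ_w\subset\cZ_{v+w}$.

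Put $\cR=K[y,y^{-1},(1-y^L)^{-1}]$. Let $\cH_w\subset\C((y))$ be the set of finite sums of products
\[
z\,r(y)\,I_a(y),\qquad z\in\cZ_v,\quad r\in\cR,\quad v+|a|\leq w,
\]
and let $\cH_{-1}=0$. Then $\cH_w$ is an $\cR$-module, and the Laurent coefficients of its elements lie in $\cZ_w$. The next two lemmas are proved in Appendix \ref{sec:hyper}.

\begin{lemma}
\label{lem:prim}
Let $G\in\C((y))$ and $e\in\Z$. Assume that $(y\p_y+e)G\in\cH_{w-1}$ and that the coefficient of $y^{-e}$ in $G$ lies in $\cZ_w$. Then $G\in\cH_w$.
\end{lemma}

\begin{lemma}
\label{lem:exp}
For $G\in\cH_w$ there is a unique polynomial $[G]$ in $t^{-1}$ and $\log t$ such that $G(e^{-t})-[G]\to0$ as $t\downarrow0$. Its coefficients lie in $\cZ_w$.
\end{lemma}

\subsection{Polar parts}
We call $[G]$ the \emph{polar part} of $G$. It lies in $\cT\otimes\C$, where
\[
\cT=\Q[t^{-1},\log t]\cong\Q((t))[\log t]\,\big/\,t\,\Q[[t]][\log t].
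\]
The second description makes $\cT$ a $\Q[[t]]$-module in which every element is killed by a power of $t$. For this action, $[y^kG]=e^{-kt}[G]$ for all $k\in\Z$.

Let $\cT_d$ be the tensor product of $d$ copies of $\cT$, with variables $t_1,\dots,t_d$. In particular $\cT_0=\Q$. All tensor products are algebraic and over $\Q$. For $u\in\Z^d$, let $\tau_u$ be multiplication by $\exp(-N\sum_iu_it_i)$ on $\cT_d$. Then $\tau_u-1$ is locally nilpotent.

\section{The strategy}
Partial fractions split a convergent sum into divergent ones, so we have to assign a value to every term. This is the content of the following statement.

\begin{prop}
\label{prop:sum}
For every matrix with $d$ columns and modulus $N$ there is a $K$-linear map $\Sigma\colon\cF\to\cT_d\otimes\C$ with these properties.
\begin{itemize}
\item[(a)] $\Sigma(\cF_w)\subset\cT_d\otimes\cZ_w$.
\item[(b)] $\Sigma\big(g(\,\cdot-u)\big)=\tau_u\,\Sigma(g)$ for all $u\in\Z^d$.
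\item[(c)] If $\sum_n|g(n)|<\infty$, then $\Sigma(g)$ is the constant $\sum_ng(n)$.
\end{itemize}
\end{prop}

For $d=0$ a function in $\cF$ is an element of $K$, and $\Sigma$ is the inclusion. For $d\geq1$ we assume the Proposition for $\bar A$ and proceed in four steps.

\begin{enumerate}
\item Sum each slice, and collect the results in the Laurent series
\[
G_g(y)=\sum_{m}\Sigma(g_m)\,y^{Nm}.
\]
Its coefficients lie in $\cT_{d-1}\otimes\C$, and it depends linearly on $g$.

\item Suppose that $n_d$ can be expressed through the denominators of a term $g$. Then partial fractions give a differential equation for $G_g$, whose right-hand side has smaller weight.

\item Suppose that it cannot. Then some translation changes $n_d$ and fixes the denominators. The sum telescopes in that direction, and we are left with simpler terms.

\item Conclude that $G_g$ is a combination of hyperlogarithms, and let $y$ tend to $1$.
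\end{enumerate}

The model case is the identity $\sum_{j\geq1}\frac{m}{j(j+m)}=1+\frac12+\dots+\frac1m$, which is used in \cite{fw}. Step (2) writes the summand as $\frac1j-\frac1{j+m}$. With $L=1$, the two divergent pieces receive the values $-\log t_1$ and $-\log t_1-(1+\dots+\frac1m)$.

\subsection{What is not computed}
The number of terms grows quickly under steps (2) and (3), and we make no attempt to list them. As in \cite{fw}, a term is forgotten once we know to which space it belongs. Only two things are recorded: the weight, and the set of roots of unity at which $G_g$ may be singular.

\section{The main computation}
This section carries out steps (2) and (3).

\begin{lemma}
\label{lem:key}
Let $d\geq1$ and assume Proposition \ref{prop:sum} for $\bar A$. Then $G_g\in\cT_{d-1}\otimes\cH_w$ for all $g\in\cF_w$.
\end{lemma}

In other words, only finitely many monomials of $\cT_{d-1}$ occur in $G_g$, and the coefficient of each one lies in $\cH_w$.

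\subsection{The induction}
It suffices to treat a single term \eqref{equ:term} with $P\neq\emptyset$ and $p\neq0$. Let $E\subset\cA$ be the set of forms that are constant on $P$, and let $\rk E$ be the dimension of its span. We use induction on the nonnegative integer
\[
\kappa=w+\deg p+d-\rk E.
\]
Put $S=E\cup\{\ell_1,\dots,\ell_w\}$, and choose a maximal linearly independent subset $S'\subset S$. There are two cases, according to whether or not $n_d$ lies in the span of $S$. If $\kappa=0$ we are in the first case, and the induction hypothesis is not needed there.

\subsection{First case: partial fractions}
Assume that $n_d$ lies in the span of $S$. Extend $S'$ to a basis $B$. The coordinates of the form $n_d$ with respect to $B$ make up the last row of $B^{-1}$. Hence $Nn_d$ is an integer linear combination of the forms in $S'$. Those in $E$ take constant integer values on $P$. So there are integers $e,q_1,\dots,q_w$ with
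\[
Nn_d+e=\sum_{j=1}^wq_j\,(\ell_j(n)+c_j)\qquad\text{for all }n\in P.
\]
Let $g^{(j)}$ be the term obtained from $g$ by removing the $j$-th factor of the denominator. Multiplication by $g$ gives
\[
(Nm+e)\,g_m=\sum_{j}q_j\,g^{(j)}_m\qquad\text{for all }m\in\Z.
\]
We apply $\Sigma$, multiply by $y^{Nm}$ and sum over $m$. The result is
\begin{equation}
\label{equ:ode}
(y\p_y+e)\,G_g=\sum_jq_j\,G_{g^{(j)}}.
\end{equation}
By induction the right-hand side lies in $\cT_{d-1}\otimes\cH_{w-1}$. If $w=0$ it is zero.

Equation \eqref{equ:ode} determines every coefficient of $G_g$ except that of $y^{-e}$. This coefficient is $\Sigma(g_{-e/N})$ if $N$ divides $e$, and zero otherwise. By property (a) for $\bar A$, it lies in $\cT_{d-1}\otimes\cZ_w$. It follows that only finitely many monomials of $\cT_{d-1}$ occur in $G_g$. Lemma \ref{lem:prim}, applied to the coefficient of each of them, gives $G_g\in\cT_{d-1}\otimes\cH_w$.

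\subsection{Second case: telescoping}
Assume now that $n_d$ does not lie in the span of $S$. Extend $S'\cup\{n_d\}$ to a basis $B$. Let $u$ be $MN$ times the column of $B^{-1}$ that is dual to $n_d$. Then
\[
u\in M\Z^d,\qquad u_d=MN,\qquad \ell(u)=0\quad\text{for all }\ell\in S.
\]
Hence $\chi$ and the denominator $D$ of $g$ are invariant under translation by $u$. In particular $D$ has no zero on $P+u$. The difference $h=g-g(\,\cdot-u)$ equals
\begin{equation}
\label{equ:diff}
h=\big(1_{P\setminus(P+u)}-1_{(P+u)\setminus P}\big)\,\frac{\chi\,p}{D}
+1_{P+u}\,\frac{\chi\cdot\big(p-p(\,\cdot-u)\big)}{D}.
\end{equation}
We claim that $h$ is a signed sum of terms of weight $w$ with smaller $\kappa$.

The last summand in \eqref{equ:diff} is zero or has a numerator of smaller degree, and the forms that are constant on $P+u$ are again those of $E$. For the first summand, let $P$ be defined by the inequalities $\lambda_i(n)\geq b_i$. A point $n\in P$ lies outside $P+u$ exactly if
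\[
b_i\leq\lambda_i(n)<b_i+\lambda_i(u)\qquad\text{for some }i.
\]
Sort these points by the least such $i$ and by the value of $\lambda_i(n)$. This splits $P\setminus(P+u)$ into finitely many disjoint regions. On each of them the forms in $E$ are constant, and so is a form $\lambda_i$ with $\lambda_i(u)\neq0$. That form is not in the span of $E$, because $E$ annihilates $u$. So $\rk E$ has increased. The same argument, with $P+u$ and $-u$ in place of $P$ and $u$, applies to $(P+u)\setminus P$. The claim follows, and by induction
\[
G_h\in\cT_{d-1}\otimes\cH_w.
\]

Write $u=(u',MN)$. The $m$-th slice of $g(\,\cdot-u)$ is $g_{m-MN}(\,\cdot-u')$. Property (b) for $\bar A$ therefore gives
\begin{equation}
\label{equ:tel}
(1-y^{L}\tau_{u'})\,G_g=G_h.
\end{equation}
The operator on the left is injective on Laurent series, as one sees from the lowest coefficient. Put $\nu=\tau_{u'}-1$. Since $\nu$ is locally nilpotent, the sum
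\[
\sum_{k\geq0}\frac{y^{kL}}{(1-y^L)^{k+1}}\;\nu^kG_h
\]
is finite. It solves \eqref{equ:tel}, so it equals $G_g$. It lies in $\cT_{d-1}\otimes\cH_w$, because $\nu$ is defined over $\Q$ and $\cH_w$ is an $\cR$-module. This proves Lemma \ref{lem:key}. \qed

\section{Collecting the results}

\subsection{Removing the cutoff}
We finish the proof of Proposition \ref{prop:sum}. By Lemmas \ref{lem:key} and \ref{lem:exp} we may set $y=e^{-t_d}$ and define
\[
\Sigma(g)=[G_g],
\]
taking the polar part of the coefficient of each monomial of $\cT_{d-1}$. This map is $K$-linear and satisfies (a).

For $u=(u',u_d)\in\Z^d$ we have $G_{g(\,\cdot-u)}=y^{Nu_d}\tau_{u'}G_g$. Taking polar parts gives (b).

Finally, let $g$ be absolutely summable. Then so are its slices. By (c) for $\bar A$, the coefficients of $G_g$ are the ordinary sums of the slices, and these form an absolutely convergent series. Hence $G_g(y)\to\sum_ng(n)$ as $y\uparrow1$, which is (c). \qed

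\subsection{Sums}
Properties (a) and (c) together give the following.

\begin{thm}
\label{thm:general}
Let $A$ be an integer matrix with modulus $N$. If $g\in\cF_w$ is absolutely summable, then $\sum_ng(n)\in\cZ_w(MN^2)$.
\end{thm}

Theorem \ref{thm:main} is the case $M=1$, $P=\Z_{>0}^d$, $p=1$ and $c_j=0$. For a totally unimodular matrix we have $L=1$ and $K=\Q$. If such a sum is twisted by $M$-th roots of unity, its level is $M$.

The two factors of $N$ in the level have different sources. One makes the exponent $e$ in \eqref{equ:ode} an integer, and the other makes the translation in \eqref{equ:tel} a lattice vector. To answer Question \ref{q:gen} along these lines, one would have to show that their combined effect cancels in the total. We have not done this.

\subsection{Integrals}
Let $A$ now have $d+1$ columns and modulus $N$. A form $\ell\in\cA$ defines the affine function $\ell(v,1)$ on $\R^d$. Let $Q\subset\R_{\geq0}^d$ be a compact polytope with nonempty interior, defined by inequalities $\lambda(v,1)\geq0$ with $\pm\lambda\in\cA$ and $\lambda\neq0$.

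\begin{thm}
\label{thm:int}
Let $\ell_1,\dots,\ell_d\in\cA$ be such that no $\ell_j(v,1)$ vanishes in the interior of $Q$. If
\[
J=\int_Q\frac{dv_1\cdots dv_d}{\ell_1(v,1)\cdots\ell_d(v,1)}
\]
converges absolutely, then $J\in\cZ_d(N^2)$.
\end{thm}

For totally unimodular $A$ the integral is thus a combination of ordinary multiple zeta values. For the arrangement defining the moduli space $\mathcal M_{0,n}$ this is due to Brown \cite{brown}.

\begin{proof}
Let $P$ be the set of $(n,m)\in\Z^{d+1}$ with $m\geq1$ and $n/m$ in the interior of $Q$. This is a region, defined by $m\geq1$ and the inequalities $\lambda(n,m)\geq1$. Put $g=1_P/(\ell_1\cdots\ell_d)$ and $M=1$. The slices of $g$ have finite support, so $\Sigma(g_m)$ is the number
\[
f(m)=\frac1{m^d}\sum_{(n,m)\in P}\frac1{\ell_1(n/m,1)\cdots\ell_d(n/m,1)}.
\]
By Appendix \ref{sec:riemann}, $f(m)\to J$ as $m\to\infty$. Hence $t\,G_g(e^{-t})\to J/N$ as $t\downarrow0$, and $J/N$ is the coefficient of $t^{-1}$ in $[G_g]$. Now $G_g\in\cH_d$ by Lemma \ref{lem:key}, and Lemma \ref{lem:exp} gives the result.
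\end{proof}

Corollary \ref{cor:rat} is deduced in Appendix \ref{sec:rat}.

\appendix

\section{Two facts about hyperlogarithms}
\label{sec:hyper}
For a nonempty word $a$, let $a'$ be $a$ without its last letter.

\begin{proof}[Proof of Lemma \ref{lem:prim}]
We first show that $rI_a$, for $r\in\cR$, has a primitive of the form
\[
\sum_{|b|\leq|a|+1}r_bI_b+\gamma\log y,\qquad r_b\in\cR,\quad\gamma\in K.
\]
Decompose $r=\rho'+\sum_\beta\gamma_\beta/(y-\beta)$, with $\rho\in\cR$, $\gamma_\beta\in K$ and $\beta\in\{0\}\cup\mu_L$. A primitive of $I_a/(y-\beta)$ is obtained by appending $\beta$ to $a$, except that for $a=\emptyset$ and $\beta=0$ it is $\log y$. For $\rho'I_a$ with $a=(a_1,\dots,a_k)$ nonempty, we have
\[
\rho'I_a=(\rho I_a)'-\frac{\rho}{y-a_k}\,I_{a'},
\]
and induction on $|a|$ applies.

Now $(y^eG)'=y^{e-1}(y\p_y+e)G$ lies in $\cH_{w-1}$. Hence $(y^eG)'=G_1'+\gamma/y$ with $G_1\in\cH_w$ and $\gamma\in\C$. The derivative of a Laurent series has no residue, so $\gamma=0$. Thus $y^eG-G_1$ is a constant. It lies in $\cZ_w$, since the constant terms of $y^eG$ and of $G_1$ do.
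\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Uniqueness holds because a nonzero polynomial in $t^{-1}$ and $\log t$ does not tend to zero.

Let $\cE_w$ be the space of finite sums $\sum_jh_j(t)\log^jt$, where $h_j$ is holomorphic at $0$ with Taylor coefficients in $\cZ_w$. It is stable under $\int_0^t$, and $\cE_v\cE_w\subset\cE_{v+w}$. For $r\in\cR$, the function $r(e^{-t})$ is meromorphic at $0$ with Laurent coefficients in $K$. It therefore suffices to prove that $I_a(e^{-t})\in\cE_{|a|}$. We use induction on $k=|a|$, the case $k=0$ being trivial.

If $a_k\neq1$, then
\[
\frac{d}{dt}I_a(e^{-t})=-\frac{e^{-t}}{e^{-t}-a_k}\,I_{a'}(e^{-t})\in\cE_{k-1},
\]
and the value at $t=0$ is $I_a(1)\in\cZ_k$. So the claim holds for such words.

In general, the shuffle product removes the letters $1$ at the end of a word. It expresses $I_a$ as a polynomial with rational coefficients in $I_{(1)}$ and in functions $I_b$ whose last letter is not $1$. This polynomial is homogeneous of total length $k$. Since $I_{(1)}(e^{-t})=\log(1-e^{-t})\in\cE_0$, the claim follows.
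\end{proof}

\section{Riemann sums}
\label{sec:riemann}
We keep the notation of Theorem \ref{thm:int} and show that $f(m)\to J$. Let $R(v)$ be the integrand. It is continuous in the interior of $Q$, so only the points close to the boundary need an argument.

Choose $\delta\in(0,\frac12)$ so that changing each coordinate of $n$ by at most $\delta$ changes every $\ell(n,m)$, $\ell\in\cA$, by at most $\frac12$. Let $(n,m)\in P$. At this point the forms defining $Q$ are at least $1$, and $|\ell_j(n,m)|\geq1$. Hence the cube $W_n$ with centre $n/m$ and side $2\delta/m$ lies in $Q$, and
\[
|\ell_j(v,1)|\leq\tfrac32\,|\ell_j(n/m,1)|\qquad\text{for }v\in W_n.
\]
It follows that
\[
m^{-d}\,|R(n/m)|\leq C\int_{W_n}|R(v)|\,dv,
\]
where $C$ does not depend on $n$ and $m$.

For fixed $m$ these cubes are disjoint. So for large $m$, the points $n/m$ within distance $\epsilon$ of the boundary contribute at most $C$ times the integral of $|R|$ over the part of $Q$ within distance $2\epsilon$ of the boundary. This bound tends to zero with $\epsilon$. The remaining points give ordinary Riemann sums of a bounded continuous function on a polytope.

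\section{Polylogarithms at rational points}
\label{sec:rat}
Here we prove Corollary \ref{cor:rat}. Write $a_i=p_i/q_i$ in lowest terms. The integral converges absolutely. Up to the factor $q_1\cdots q_k$, it is the integral of Theorem \ref{thm:int} for the forms
\[
n_i,\qquad m,\qquad n_{i+1}-n_i,\qquad m-n_k,\qquad q_in_i-p_im
\]
on $\Z^{k+1}$. Call a prime $s$ \emph{good} if the distinct points of $\{0,1,\infty,a_1,\dots,a_k\}$ remain distinct modulo $s$. We have to show that a good prime divides no nonzero minor. For this it suffices that every subset of the above forms has the same rank over $\Q$ and over $\mathbb F_s$.

Consider the space of common zeros of such a subset. The forms $n_{i+1}-n_i$ in the subset divide the indices into blocks, and $n_i$ is constant on each block. Every other form, apart from $m$ itself, imposes a condition $n_i=am$ on one block, with $a\in\{0,1,a_1,\dots,a_k\}$. This makes sense modulo $s$, because $s$ divides no $q_i$.

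Each block without such a condition contributes one dimension. The coordinate $m$ contributes one more, unless the form $m$ belongs to the subset or some block receives two different values of $a$. Since $s$ is good, this count is the same over both fields. \qed

\begin{thebibliography}{99}

\bibitem{au}
K.~C. Au, \emph{Iterated integrals and multiple polylogarithm at algebraic arguments}, arXiv:2201.01676.

\bibitem{brown}
F.~Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 371--489.

\bibitem{cp}
P.~J. Clavier and D.~Perrot, \emph{Generalisations of multiple zeta values to rooted forests}, J. Number Theory (2024).

\bibitem{cfr}
J.~Cresson, S.~Fischler and T.~Rivoal, \emph{S\'eries hyperg\'eom\'etriques multiples et polyz\^etas}, Bull. Soc. Math. France \textbf{136} (2008), 97--145.

\bibitem{fw}
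G.~Felder and T.~Willwacher, \emph{On the (ir)rationality of Kontsevich weights}, Int. Math. Res. Not. (2010), 701--716.

\bibitem{goncharov}
A.~B. Goncharov, \emph{Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.

\bibitem{gpz}
L.~Guo, S.~Paycha and B.~Zhang, \emph{Conical zeta values and their double subdivision relations}, Adv. Math. \textbf{252} (2014), 343--381.

\bibitem{msw}
T.~Maesaka, S.~Seki and T.~Watanabe, \emph{Deriving two dualities simultaneously from a family of identities for multiple harmonic sums}, arXiv:2402.05730.

\bibitem{schrijver}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\bibitem{selberg}
T.~Terasoma, \emph{Selberg integrals and multiple zeta values}, Compositio Math. \textbf{133} (2002), 1--24.

\bibitem{terasoma}
T.~Terasoma, \emph{Rational convex cones and cyclotomic multiple zeta values}, arXiv:math/0410306.

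\bibitem{zerbini}
F.~Zerbini, \emph{Elliptic multiple zeta values, modular graph functions and genus 1 superstring scattering amplitudes}, Ph.D. thesis, Universit\"at Bonn, arXiv:1804.07989.

\end{thebibliography}

\end{document}
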